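# Global bases of bosonic extensions beyond finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashiwara, Kim, Oh and Park state that the bosonic extension of every symmetrizable type has a global basis which is both integral and invariant under a twisted bar involution. We prove that this statement holds exactly in finite type. In every type we then construct two replacements, one integral and one invariant. Each has a uniqueness property and is permuted by the braid group, and the generators act on each by Laurent polynomials. The two bases coincide on subalgebras that contain both the whole quantum unipotent coordinate ring and the subalgebra of a given positive braid. On these subalgebras we prove that the structure constants are positive in every symmetric Kac–Moody type.

## 1. Results

### 1.1. Notation

Let $C=(c_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with $I$ finite and $(\alpha_i,\alpha_j)=d_ic_{ij}$. Put $q_i=q^{d_i}$, $N(\beta)=(\beta,\beta)/2$ and $\rho(\sum n_i\alpha_i)=\sum n_id_i$. We work over $\mathbb K=\mathbb C(q)$, with the $\mathbb C$-linear involution $\bar q=q^{-1}$. For homogeneous elements of degrees $|x|$ and $|y|$, write
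$$x\circ y=q^{(|x|,|y|)}yx .$$

Let $A=U_q^-(\mathfrak g)$, graded by $|f_i|=\alpha_i$. Its coproduct $\Delta u=\sum u'\otimes u''$ makes each $f_i$ primitive and is multiplicative for $(x\otimes y)(z\otimes w)=q^{-(|y|,|z|)}xz\otimes yw$. Lusztig's form satisfies $(f_i,f_i)=(1-q_i^2)^{-1}$ and $(x,yz)=(\Delta x,y\otimes z)$. It identifies $A$ with $A_q(\mathfrak n)$.

Let $U_{\mathbb Z}$ be the divided power form, $A_{\mathbb Z}$ its dual lattice, and $\mathbf B$ the dual canonical basis. Put $\langle i\rangle=(1-q_i^2)f_i$ and $\langle i^n\rangle=q_i^{n(n-1)/2}\langle i\rangle^n\in\mathbf B$.

The *bosonic extension* $\widehat A$ has generators $x_{i,m}$ ($i\in I$, $m\in\mathbb Z$) of degree $(-1)^m\alpha_i$. Its relations are the quantum Serre relations at each level $m$, together with
$$x_{j,n}\circ x_{i,m}=x_{j,n}x_{i,m}+\delta_{ij}\delta_{n,m+1}(q_i^{-1}-q_i)\qquad(n>m).\tag{1}$$
In the notation of [K1], $x_{i,m}=q_i^{1/2}f_{i,m}$. Write $u\mapsto u[m]$ for the homomorphism $A\to\widehat A$ with $\langle i\rangle[m]=x_{i,m}$. The subalgebras $\widehat A_{\ge0}$, $\widehat A_{\le0}$ and $\widehat A_{<0}$ are generated by the indicated levels.

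Let $c$ denote the semilinear involutions of $A$ and $\widehat A$ that fix the $\langle i\rangle$ and the $x_{i,m}$ and satisfy $c(xy)=c(x)\circ c(y)$.

For a sequence $\mathbf b=(b_m)_{m\in\mathbb Z}$ in $\mathbf B$ with almost all terms equal to $1$, put
$$P(\mathbf b)=\cdots b_1[1]\;b_0[0]\;b_{-1}[-1]\cdots .$$
These elements form a basis of $\widehat A$ [K1, Cor. 4.4]. For a $\mathbb Z[q]$-submodule $R\subset\mathbb K$, put $L(R)=\bigoplus R\,P(\mathbf b)$. Set $L=L(\mathbb Z[q])$ and $V=L(\mathbb Z[q^{\pm1}])$. Write $\mathbf b'\prec\mathbf b$ if $|b'_m|\le|b_m|$ for all $m$, with strict inequality for some $m$.

### 1.2. Previous results

The main theorem of Kashiwara–Kim–Oh–Park [K1, Thm. 6.6] asserts the following for every $C$ and every $\mathbf b$:

> $(*)$ There is a unique $c$-invariant element of $P(\mathbf b)+\sum_{\mathbf b'\prec\mathbf b}q\mathbb Z[q]\,P(\mathbf b')$.

In type ADE they identify these elements, after normalization, with the $(q,t)$-characters of simple modules. In [K2] they construct braid symmetries $T_i$ and, relying on $(*)$, show that these permute the basis. For a word $\mathbf i=(i_1,\dots,i_r)$, with $T_{\mathbf i}=T_{i_1}\cdots T_{i_r}$, they study the subalgebra $\widehat A(\mathbf i)=\widehat A_{\ge0}\cap T_{\mathbf i}\widehat A_{<0}$. References to [K1] are to the arXiv version, which is the one I examined.

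Earlier, Berenstein and Greenstein [BG] treated Heisenberg doubles, which correspond to two levels, and Drinfeld doubles. They met cyclotomic denominators (see also Tanisaki [T]) and proved that none occur in finite type. In other types they rescaled the standard basis to clear the denominators. They note that the resulting double canonical basis is not braid invariant in general.

Positivity of structure constants is known for $A$ in symmetric type (Lusztig [L1]) and for $\widehat A$ in type ADE (Varagnolo–Vasserot [VV]). Qin [Q] constructed bases of the quantum cluster algebras attached to words, positive in symmetric type. Bi [Bi] identified these cluster algebras with $\widehat A(\mathbf i)$ in all types, and categorified them in symmetric type.

### 1.3. A counterexample to $(*)$

Take $I=\{1,2\}$, $c_{12}=c_{21}=-2$ and $d_i=1$. The element
$$u=\frac{\langle1\rangle\langle2\rangle-q^2\langle2\rangle\langle1\rangle}{1-q^4}\in\mathbf B$$
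is dual to $f_1f_2$. Relation (1) gives the ordinary commutators $[x_{1,0},u[1]]=0$ and $[x_{2,0},u[1]]=(q^{-1}-q)x_{1,1}$. Hence
$$[u[0],u[1]]=\frac{q^{-1}-q}{1-q^4}\,(x_{1,0}x_{1,1}-q^2x_{1,1}x_{1,0})=\frac{1-q^2}{1+q^2}.$$
So the standard basis element $P=u[1]u[0]$ satisfies
$$cP=P+\frac{1-q^2}{1+q^2}\notin V .$$
If $(*)$ held for all $\mathbf b$, then $V$ would have a $c$-invariant basis. This is a contradiction.

The gap is in [K1, Prop. 6.2], which states that $V$ is a subalgebra. Its proof is an induction on height whose base case is not checked, and the base case fails here.

### 1.4. New results

The first theorem determines exactly when $(*)$ holds.

**Theorem A.** *The following are equivalent.*

1. *$(*)$ holds for all $\mathbf b$.*
2. *$cV=V$.*
3. *$V$ is a subring of $\widehat A$.*
4. *$(A_{\mathbb Z},A_{\mathbb Z})\subset\mathbb Z[q^{\pm1}]$.*
5. *$C$ is of finite type.*

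*If $C$ is not of finite type, then no basis of $\widehat A$ containing $\mathbf B[0]\cup\mathbf B[1]$ has Laurent polynomial structure constants.*

In particular, the finite type results of [K1] are unaffected.

The second theorem gives global bases in every type. Let $\Sigma_+$ be the set of roots of unity with positive imaginary part. For $\Sigma\subset\mathbb C^\times$, put $\mathcal O_\Sigma=\mathbb C[q][(q-\zeta)^{-1}:\zeta\in\Sigma]$.

**Theorem B.** *Let $C$ be arbitrary.*

1. *For each $\mathbf b$ there is a unique $G(\mathbf b)\in P(\mathbf b)+qL$ such that the $P$-coordinates of $cG(\mathbf b)$ are regular at $q=0$.*
2. *For each $\mathbf b$ there is a unique $c$-invariant $H(\mathbf b)\in P(\mathbf b)+L(q\mathcal O_{\Sigma_+})$.*
3. *Both families are unitriangular with respect to $\prec$. In particular, both are bases of $\widehat A$, and $G$ is a $\mathbb Z[q]$-basis of $L$.*
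4. *$(*)$ holds for $\mathbf b$ if and only if $G(\mathbf b)=H(\mathbf b)$. In that case this is the element described in $(*)$.*
5. *Left and right multiplication by $x_{i,m}$ have matrix entries in $\mathbb Z[q^{\pm1}]$ in the basis $G$, and in $\mathbb C[q^{\pm1}]$ in the basis $H$.*
6. *Both bases are permuted by the $T_i$, by the shift $x_{i,m}\mapsto x_{i,m+1}$, and by the anti-automorphism $x_{i,m}\mapsto x_{i,-m}$.*

In the example above, $G=P$ and $H=P-q/(q-\sqrt{-1})$.

The third theorem recovers $(*)$, and adds positivity, on the subalgebras
$$\mathcal B(\mathbf i)=\widehat A_{\ge0}\cap T_{\mathbf i}\widehat A_{\le0}.$$
Each contains both $\widehat A(\mathbf i)$ and the entire level $A[0]$, including its imaginary root vectors.

**Theorem C.** *Let $C$ be arbitrary and let $\mathbf i$ be any word in $I$.*

1. *$\mathcal B(\mathbf i)$ is spanned by the $G(\mathbf b)$ that it contains, and these satisfy $G(\mathbf b)=H(\mathbf b)$.*
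2. *There is a symmetrizable generalized Cartan matrix $\widetilde C$ with the following property. The nonzero structure constants of a product of two of these elements are, up to a common power of $q$, those of a product of two dual canonical basis elements of type $\widetilde C$.*
3. *These structure constants lie in $\mathbb Z[q^{\pm1}]$. If $C$ is symmetric and all $d_i=1$, they lie in $\mathbb N[q^{\pm1}]$.*

In finite type, $T_{w_0}$ raises levels by one [OP], so the $\mathcal B(\mathbf i)$ exhaust $\widehat A_{\ge0}$. Theorem C therefore contains the ADE positivity theorem. In all other types, Theorem A shows that part 3 fails for every subalgebra containing two consecutive levels.

## 2. Quoted facts

Let $*$ be the linear anti-automorphism of $A$ fixing the $f_i$. Let $y\mapsto\bar y$ be the semilinear automorphism fixing the $f_i$. Let $\partial_i$ and $\partial_i^*$ be the adjoints of left and right multiplication by $f_i$.

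**(F1)** [L1, Chs. 1 and 14], [Ki, §3]. The lattice $A_{\mathbb Z}$ is closed under product and coproduct. For $b,b'\in\mathbf B$ we have $(b,b')\in\delta_{bb'}+q\mathbb Z[[q]]$. The map $*$ permutes $\mathbf B$. We have $(cx,y)=\overline{(x,\bar y)}$, so $c$ fixes each element of $\mathbf B$. The basis $\mathbf B$ is compatible with subsets of $I$. If $C$ is symmetric and all $d_i=1$, its structure constants lie in $\mathbb N[q^{\pm1}]$.

**(F2)** [L1, §14.3], [Ki, §§3–4]. The spaces $\ker\partial_i$ and $\ker\partial_i^*$ are spanned by subsets $\mathbf B_i$ and $\mathbf B_i^*$ of $\mathbf B$. Each of the families
$$\{\langle i^n\rangle b: n\ge0,\ b\in\mathbf B_i\},\qquad\{b\langle i^n\rangle:n\ge0,\ b\in\mathbf B_i^*\}$$
is a $\mathbb Z[q]$-basis of $\mathbb Z[q]\mathbf B$ that reduces to $\mathbf B$ modulo $q$.

**(F3)** [L1, Chs. 38 and 40], [L2], [Ki, §4]. Let $S_i=T'_{i,-1}$ be Lusztig's symmetry. Then $\ker\partial_i=\{u\in A:S_iu\in A\}$. The map $S_i:\ker\partial_i\to\ker\partial_i^*$ is an isometry, acts by $s_i$ on degrees, and sends $\mathbf B_i$ onto $\mathbf B_i^*$. If $(i_1,\dots,i_k,j)$ is reduced, then $S_{i_1}\cdots S_{i_k}f_j\in A$.

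**(F4)** [K2, Thm. 3.1 and §3]. There are automorphisms $T_i$ of $\widehat A$, satisfying the braid relations, such that
$$T_ix_{i,m}=x_{i,m+1},\qquad T_i(u[m])=(S_iu)[m]\quad(u\in\ker\partial_i).$$

Neither (F4) nor [K1, Cor. 4.4] involves integral forms, and our proofs use nothing else from [K1] or [K2].

Each $T_i$ commutes with $c$, because it acts isometrically on degrees and sends the generators to $c$-invariant elements.

## 3. Straightening and denominators

The first lemma is the usual Heisenberg double formula in our normalization.

**Lemma 1.** *For homogeneous $u,v\in A$,*
$$v[m+1]\circ u[m]=\sum q^{-N(|u'|)}\,(v'',u')\;v'[m+1]\,u''[m].\tag{2}$$
*For $n>m+1$ we have $v[n]\circ u[m]=v[n]u[m]$.*

*Proof.* The last assertion is immediate from (1). For (2), take $m=0$. When $u=\langle i\rangle$, the formula reads
$$v[1]\circ x_{i,0}=v[1]x_{i,0}+(q_i^{-1}-q_i)(\partial_i^*v)[1].\tag{3}$$
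This holds for $v=\langle j\rangle$ by (1). It passes to products because $\partial_i^*(vw)=v\,\partial_i^*w+q^{-(\alpha_i,|w|)}(\partial_i^*v)w$.

Suppose (2) holds for $u$ and for $w$, with $v$ arbitrary. Applying it twice gives
$$v[1]\circ(wu)[0]=\sum q^{-N(|u'|)-N(|w'|)-(|w|,|u'|)}(v^{(2)},w')(v^{(3)},u')\,v^{(1)}[1]\,(w''u'')[0],$$
where $\sum v^{(1)}\otimes v^{(2)}\otimes v^{(3)}$ is the iterated coproduct. The exponent equals $-N(|w'u'|)-(|w''|,|u'|)$. Since $\Delta(wu)=\sum q^{-(|w''|,|u'|)}w'u'\otimes w''u''$, this is (2) for $wu$. ∎

**Corollary 2.** *The lattice $V$ is stable under left and right multiplication by every $x_{i,m}$. If a subring $R\subset\mathbb K$ contains $\mathbb Z[q^{\pm1}]$ and $(A_{\mathbb Z},A_{\mathbb Z})$, then $L(R)$ is a subring and*
$$cP(\mathbf b)\in P(\mathbf b)+\sum_{\mathbf b'\prec\mathbf b}R\,P(\mathbf b').\tag{4}$$

*Proof.* Let $u\in A_{\mathbb Z}$. To compute $u[m]P(\mathbf b)$, move $u[m]$ past the levels above $m+1$, apply (2) at level $m+1$, and multiply inside level $m$. Right multiplication is the same, using level $m-1$. This proves that $L(R)$ is a subring. For $u=\langle i\rangle$, only pairings in degrees $0$ and $\alpha_i$ occur. These are Laurent polynomials, which proves the first assertion.

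Finally, $cP(\mathbf b)=\cdots b_1[1]\circ b_0[0]\circ\cdots$. Straighten this one factor at a time. The terms of (2) with $|u'|=0$ give $P(\mathbf b)$, and every other term lowers the degrees at two levels. ∎

Put $R_0=\mathbb Z[q^{\pm1}][\,[n]^{-1}:n\ge1]$, where $[n]=(q^n-q^{-n})/(q-q^{-1})$. Then $R_0\subset\mathbb Z((q))$, and the poles in $\mathbb C^\times$ of elements of $R_0$ lie in $\Sigma_+\cup\Sigma_+^{-1}$.

The denominators of the form are known to be cyclotomic [T], [BG]. We also need to exclude poles at $q=\pm1$, so we give a proof.

**Lemma 3.** $(A_{\mathbb Z},A_{\mathbb Z})\subset R_0$.

*Proof.* Put $h=1-q^2$. We prove, by induction on the height of $\beta\ne0$, that
$$A_{\mathbb Z,\beta}\subset hR_0U_{\mathbb Z},\qquad\text{equivalently}\qquad(A_{\mathbb Z,\beta},A_{\mathbb Z,\beta})\subset hR_0.$$
This is clear in height one, so let the height be at least two. By induction, a product of two elements of $A_{\mathbb Z}$ whose degrees are nonzero and add up to $\beta$ lies in $h^2R_0U_{\mathbb Z}$.

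Suppose first that $(\beta,\alpha_i)>0$ for some $i$. By (F2),
$$A_{\mathbb Z,\beta}=(A_{\mathbb Z,\beta}\cap\ker\partial_i)+\langle i\rangle A_{\mathbb Z,\beta-\alpha_i}.$$
The second summand pairs with $A_{\mathbb Z}$ into $hR_0$. By (F3), the first embeds isometrically in $A_{\mathbb Z,s_i\beta}$, and $s_i\beta$ has smaller height. The claim follows in this case.

Otherwise $N(\beta)\le0$, so $e=\rho(\beta)-N(\beta)>0$. Consider the antipode
$$\sigma(y)=(-1)^{\operatorname{ht}|y|}q^{\rho(|y|)-N(|y|)}y^*,$$
which preserves $A_{\mathbb Z}$ and $U_{\mathbb Z}$. It satisfies $\sum\sigma(y')y''=0$ when $|y|\neq0$. Indeed, for $y=f_iz$ the terms cancel in pairs, because $\sigma(f_iz')=-q^{-(\alpha_i,|z'|)}\sigma(z')f_i$.

For $y\in A_{\mathbb Z,\beta}$ we therefore have $(1+\sigma)y\in h^2R_0U_{\mathbb Z}$. Applying $1-\sigma$ gives $(1-q^{2e})y\in h^2R_0U_{\mathbb Z}$. Since $1-q^{2e}=hq^{e-1}[e]$, we get $y\in hR_0U_{\mathbb Z}$. ∎

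## 4. Proof of Theorem A

**Equivalence of conditions 1–4.** Condition 1 gives a $c$-invariant basis of $V$, so it implies condition 2.

Let $b,b'\in\mathbf B$ have degree $\beta$. Either of conditions 2 and 3 shows that $c(b[1]b'[0])=b[1]\circ b'[0]$ lies in $V$. By (2), the coefficient of $1$ in this element is $q^{-N(\beta)}(b,b')$. So each of these conditions implies condition 4.

Conversely, condition 4 and Corollary 2 give condition 3, and also (4) with $R=\mathbb Z[q^{\pm1}]$. Lusztig's lemma [L1, 24.2.1] then gives condition 1.

**Finite type.** Here $U_{\mathbb Z}$ has an orthogonal PBW basis whose norms are products of factors $(1-q^{2k})^{-1}$ [L1, Chs. 38 and 41]. The dual basis has polynomial norms, so condition 4 holds. This implication is also in [BG].

It remains to show that condition 4 fails in all other types. By (F1) we may assume that $C$ is indecomposable.

**Indefinite type.** There is $\gamma\in\sum\mathbb N\alpha_i$ with $N(\gamma)<0$ [Kac, Thm. 4.3]. A large multiple $\beta$ of $\gamma$ then has $e:=N(\beta)+\rho(\beta)<0$.

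Since $cf_i=-q_i^2f_i$, evaluation on monomials gives
$$cy=(-1)^{\operatorname{ht}\beta}q^{e}\,\bar y^{\,*}\qquad(y\in A_\beta).$$
For $b\in\mathbf B$ of degree $\beta$, it follows that $\bar b=\pm q^{-e}b^*$. By (F1),
$$\overline{(b,b)}=(b,\bar b)=\pm q^{-e}(b,b^*)\in q\mathbb Z[[q]].$$
If $(b,b)$ were a Laurent polynomial, both it and its conjugate would have constant term $1$. So it is not a Laurent polynomial.

**Affine type.** Let $\delta$ be the minimal positive imaginary root. Choose a vertex $o$ whose coefficient in $\delta$ is $1$; every affine diagram has one.

The space $A_\delta\cap\bigcap_{i\ne o}\ker\partial_i$ is dual to $(A/\sum_{i\ne o}f_iA)_\delta$. Through $*$, the latter is the $(\Lambda_o-\delta)$-weight space of the integrable module
$$V(\Lambda_o)=A\Big/\Big(Af_o^2+\sum_{i\ne o}Af_i\Big).$$
This weight space is nonzero [Kac, Prop. 12.5], [L1, 33.1.3]. By (F2), there is therefore $b\in\mathbf B$ of degree $\delta$ with $\partial_ib=0$ for all $i\ne o$.

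In any nonzero homogeneous component of $\Delta b$, the degree of the first factor is either zero or involves $\alpha_o$. Apply (2) with $u=v=b$. A nonzero term with $|u'|=\eta\notin\{0,\delta\}$ would force both $\eta$ and $|v'|=\delta-\eta$ to involve $\alpha_o$, which is impossible. Since $N(\delta)=0$, we obtain
$$c(b[1]b[0])=b[1]b[0]+(b,b).$$
Applying $c$ again gives $\overline{(b,b)}=-(b,b)$. A Laurent polynomial with this property has constant term $0$. But $(b,b)\in1+q\mathbb Z[[q]]$, so condition 4 fails.

**The last assertion.** Choose $b,b'\in\mathbf B$ of minimal height with $(b,b')\notin\mathbb Z[q^{\pm1}]$. Since $(b,b')\in\mathbb Z[[q]]$, it is not in $\mathbb C[q^{\pm1}]$ either. In the expansion (2) of $b[1]\circ b'[0]$, all terms except the scalar $q^{-N(|b|)}(b,b')$ lie in $A_{\mathbb Z}[1]A_{\mathbb Z}[0]$. So this scalar belongs to the ring generated by $A_{\mathbb Z}[0]$ and $A_{\mathbb Z}[1]$. A basis as in the statement contains $1$, and its $\mathbb C[q^{\pm1}]$-span would contain that ring. This is a contradiction. ∎

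## 5. Proof of Theorem B

We treat $G$ and $H$ together. For $G$, the idea is to use a balanced triple in Kashiwara's sense [Ka] without requiring the integral lattice to be bar stable.

Let $\Sigma$ be either $\varnothing$ or $\Sigma_+$. Put $\mathcal O=\mathcal O_\Sigma$, and let $\mathcal O'$ be the ring of rational functions regular on $\{0\}\cup\Sigma^{-1}$. The space $\overline{q\mathcal O}$ consists of the functions that vanish at infinity and have all their poles in $\{0\}\cup\Sigma^{-1}$. Partial fractions give
$$\mathbb K=\overline{q\mathcal O}\oplus\mathcal O'.\tag{5}$$
We claim that there is a unique element $G_\Sigma(\mathbf b)$ such that
$$G_\Sigma(\mathbf b)\in P(\mathbf b)+L(q\mathcal O),\qquad cG_\Sigma(\mathbf b)\in L(\mathcal O'),\tag{6}$$
and that these elements are unitriangular.

**Uniqueness.** Let $x\ne0$ be the difference of two solutions. Let $a\in q\mathcal O$ be its coordinate at a $\prec$-maximal element of its support. By (4), the same coordinate of $cx$ is $\bar a$. So $\bar a\in\mathcal O'$, contradicting (5).

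**Existence.** The set $\{\mathbf b'\prec\mathbf b\}$ is finite, so we may use induction. By (4) and unitriangularity,
$$cP(\mathbf b)=P(\mathbf b)+\sum_{\mathbf b'\prec\mathbf b}r_{\mathbf b'}\;cG_\Sigma(\mathbf b')\tag{7}$$
for some $r_{\mathbf b'}\in\mathbb K$. Use (5) to write $r_{\mathbf b'}=\overline{a_{\mathbf b'}}+g_{\mathbf b'}$ with $a_{\mathbf b'}\in q\mathcal O$ and $g_{\mathbf b'}\in\mathcal O'$. Put
$$G_\Sigma(\mathbf b)=P(\mathbf b)-\sum a_{\mathbf b'}G_\Sigma(\mathbf b').$$
Then $cG_\Sigma(\mathbf b)=P(\mathbf b)+\sum g_{\mathbf b'}\,cG_\Sigma(\mathbf b')$, so (6) holds.

**Integrality for $\Sigma=\varnothing$.** Assume inductively that $G_\varnothing(\mathbf b')\in L$ for $\mathbf b'\prec\mathbf b$. By Lemma 3 and Corollary 2, the $cG_\varnothing(\mathbf b')$ are unitriangular over $R_0$. Hence $r_{\mathbf b'}\in R_0\subset\mathbb Z((q))$. The function $\overline{a_{\mathbf b'}}$ is the principal part of $r_{\mathbf b'}$ at $0$, so $a_{\mathbf b'}\in q\mathbb Z[q]$. This proves part 1, with $G=G_\varnothing$.

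**Invariance for $\Sigma=\Sigma_+$.** Assume inductively that the $G_\Sigma(\mathbf b')$ with $\mathbf b'\prec\mathbf b$ are $c$-invariant. Fix $\mathbf b'$ and drop it from the notation. Applying $c$ to (7) gives $\bar r=-r$.

By Lemma 3, the poles of $r$ in $\mathbb C^\times$ lie in $\Sigma\cup\Sigma^{-1}$. Therefore $g\in\mathcal O$. The equation $\bar r=-r$ says that $\overline{a+g}=-(a+g)$. Since $\Sigma\cap\Sigma^{-1}=\varnothing$, we have $\mathcal O\cap\overline{\mathcal O}=\mathbb C$, and so $a+g=0$.

Thus $G_\Sigma(\mathbf b)$ is $c$-invariant. Conversely, since $\mathcal O\subset\mathcal O'$, every $c$-invariant element of $P(\mathbf b)+L(q\mathcal O)$ satisfies (6). This proves part 2, with $H=G_{\Sigma_+}$, and completes part 3.

**Part 4.** An element as in $(*)$ satisfies both characterizations. Conversely, if $G(\mathbf b)=H(\mathbf b)$, then this element is as in $(*)$.

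**Part 5.** The basis $G$ spans $V$, so Corollary 2 gives the claim for $G$. For $H$, take $\Sigma=\Sigma_+$ and put
$$W=\{x\in L(\mathcal O[q^{-1}]):cx\in L(\mathcal O'[q^{-1}])\}.$$
By Corollary 2 and the rule $c(xy)=cx\circ cy$, the space $W$ is stable under left and right multiplication by the generators. By unitriangularity, $\sum a_{\mathbf b}H(\mathbf b)$ lies in $W$ exactly when every $a_{\mathbf b}$ belongs to $\mathcal O[q^{-1}]$ and has no pole in $\Sigma$. Hence $W=\bigoplus\mathbb C[q^{\pm1}]H(\mathbf b)$.

**Part 6.** Call a $\mathbb Z[q]$-basis of $L$ *adapted* if it agrees with $\{P(\mathbf b)\}$ modulo $qL$. By (6), a linear map that commutes with $c$ and sends one adapted basis to another permutes the $G_\Sigma(\mathbf b)$. The shift and the anti-automorphism commute with $c$ and permute the $P(\mathbf b)$, so this applies to them.

For $T_i$ we regroup factors, as in [K2]. Let $b_m\in\mathbf B_i$, and take products in decreasing order of $m$. By (F4),
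$$T_i\prod_m\big(\langle i^{n_m}\rangle b_m\big)[m]=\prod_m\big(S_i(b_m)\langle i^{n_{m-1}}\rangle\big)[m].\tag{8}$$
By (F2) and (F3), the products on the two sides each run through an adapted basis. ∎

We record three further consequences of (8). The first two are
$$T_i\widehat A_{\ge0}\subset\widehat A_{\ge0},\qquad T_i\widehat A_{<0}=\mathbb K[x_{i,0}]\,\widehat A_{<0}.\tag{9}$$
For the third, split $\mathbf b$ into its parts $\mathbf b_{\ge0}$ and $\mathbf b_{<0}$. Then the following elements, for all $\mathbf b$ and $n\ge0$, form an adapted basis:
$$T_i(P(\mathbf b_{\ge0}))\;\langle i^n\rangle[0]\;P(\mathbf b_{<0}).\tag{10}$$

## 6. Proof of Theorem C

We make $\mathbf i$ reduced by inserting new letters. This thickening comes from Bao–He [BH] and Qin [Q]. Bi [Bi] applies it to $\widehat A(\mathbf i)$, and we use the same form of enlarged Cartan matrix. Fang–He [FH] use a related method for modified quantum groups. The new step is Lemma 4, which removes a letter compatibly with the basis $G$, with entire levels present on both sides of that letter.

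Let $\mathbf i=(i_1,\dots,i_r)$. Define $\widetilde C$ on $\widetilde I=I\sqcup\{p_1,\dots,p_r\}$ by
$$d_{p_k}=1,\qquad(\alpha_{p_k},\alpha_j)=-2d_j\quad(j\in\widetilde I,\ j\ne p_k).$$
This matrix is symmetric if $C$ is symmetric and all $d_i=1$.

From now on, $A$ and $\widehat A$ refer to $\widetilde C$. For $J\subset\widetilde I$, let $A_J$ and $\widehat A_J$ be the corresponding subalgebras. By uniqueness, the basis $G$ of $\widehat A_J$ is part of the basis $G$ of $\widehat A$.

### 6.1. Removing one letter

Fix $p\in\{p_1,\dots,p_r\}$. Put $J=\widetilde I\setminus\{p\}$, $z=x_{p,0}$ and $z_n=\langle p^n\rangle[0]$. By (10), the space
$$\mathcal R=T_p(\widehat A_{J,\ge0})\cdot\mathbb K[z]\cdot\widehat A_{J,<0}$$
is the tensor product of its three factors. Define a linear map
$$\pi:\mathcal R\to\widehat A_J,\qquad\pi\big(T_p(x)\,z_n\,y\big)=xy.$$

**Lemma 4.** *The space $\mathcal R$ is a $c$-stable subalgebra, and $\pi$ has the following properties.*

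- (a) *For homogeneous $u,v$ we have $\pi(uv)\in q^{\mathbb Z}\pi(u)\pi(v)$.*
- (b) *It commutes with $c$.*
- (c) *It maps each homogeneous component injectively into a homogeneous component.*
- (d) *It sends every member of the basis $G$ that lies in $\mathcal R$ to a member of $G$.*

*Proof.* The three factors are generated, respectively, by the elements $X_{j,n}=T_px_{j,n}$ with $n\ge0$, by $z$, and by the $x_{j,m}$ with $m<0$. Here $j\in J$.

Let $u$ and $v$ be generators of different factors, with $u$ from the earlier one. We claim that
$$u\circ v=uv,\quad\text{except that}\quad X_{j,0}\circ x_{j,-1}=X_{j,0}x_{j,-1}+(q_j^{-1}-q_j)z_a,\tag{11}$$
where $a=-c_{pj}$.

For $u=z$, this is (1). For $v=z=T_px_{p,-1}$, it is the image of (1) under $T_p$. In the remaining case, apply Lemma 1 and (3) to $X_{j,n}=(S_p\langle j\rangle)[n]$. The element $S_p\langle j\rangle$ is the only member of $\mathbf B_p^*$ of degree $\alpha_j+a\alpha_p$. It is therefore dual to the canonical basis element $f_p^{(a)}f_j$. So $\partial_i^*S_p\langle j\rangle=\delta_{ij}\langle p^a\rangle$ for $i\in J$, which proves (11).

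The relations (11) put any word in the generators into the order of the three factors. To see this, induct first on the number of letters other than $z$, and then on the number of inversions. Thus $\mathcal R$ is a subalgebra. Since it is the tensor product of its factors, it is presented by those three algebras and the relations (11). Its generators are $c$-invariant, so it is $c$-stable.

(a) Write each degree as $\mu=\mu_J+k(\mu)\alpha_p$, with $\mu_J$ supported on $J$. Define the bilinear form
$$\omega(\mu,\nu)=-k(\nu)\big(k(\mu)+(\alpha_p,\mu_J)\big).$$
For $\lambda$ supported on $J$, direct calculation gives
$$\omega(s_p\lambda,\cdot)=0=\omega(\cdot,\lambda),\qquad\omega(\mu,\nu)+\omega(\nu,\mu)=(\mu_J,\nu_J)-(\mu,\nu).\tag{12}$$
Give $\widehat A_J\otimes\mathbb K[t^{\pm1}]$, with $|t|=\alpha_p$, the associative product $u\bullet v=q^{\omega(|u|,|v|)}uv$. Put $\Pi(u)=\pi(u)t^{k(|u|)}$. We show that $\Pi$ is a homomorphism to this algebra.

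By (12), it is a homomorphism on the first and third factors. It is one on the second because $z_nz_l=q^{-nl}z_{n+l}$ and $t^n\bullet t^l=q^{-nl}t^{n+l}$. Also by (12),
$$\Pi(T_p(x)z_ny)=\Pi(T_px)\bullet\Pi(z_n)\bullet\Pi(y).$$

It remains to check (11). For $u,v$ as there, $\omega(|u|,|v|)=0$. So, with $k=k(|uv|)$,
$$\Pi u\bullet\Pi v=\pi(u)\pi(v)\,t^k,\qquad q^{(|u|,|v|)}\,\Pi v\bullet\Pi u=(\pi u\circ\pi v)\,t^k.$$
Since $\pi(z_n)=1$, each relation (11) becomes either a trivial identity or an instance of (1). Therefore
$$\pi(uv)=q^{\omega(|u|,|v|)}\pi(u)\pi(v)$$
for all homogeneous $u,v\in\mathcal R$.

(b) The maps $\pi c$ and $c\pi$ agree on generators. Suppose they agree on $u$ and $v$, of degrees $\mu$ and $\nu$. Then by (12),
$$\pi c(uv)=q^{(\mu,\nu)+\omega(\nu,\mu)}c\pi(v)\,c\pi(u)=q^{(\mu_J,\nu_J)-\omega(\mu,\nu)}c\pi(v)\,c\pi(u)=c\pi(uv).$$

(c) The algebra $\mathcal R$ has the homogeneous basis
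$$Q(\mathbf b,n)=T_p(P(\mathbf b_{\ge0}))\,z_n\,P(\mathbf b_{<0}),\qquad\text{all } b_m\in A_J,$$
and $\pi Q(\mathbf b,n)=P(\mathbf b)$. So $\pi$ sends degree $\mu$ to degree $\mu_J$. In a fixed degree, $\mathbf b$ determines $n$, which gives injectivity.

(d) The $Q(\mathbf b,n)$ are part of the adapted basis (10). So a member $g\in\mathcal R$ of the basis $G$ equals some $Q(\mathbf b,n)$ plus a $q\mathbb Z[q]$-combination of the $Q$'s. Moreover, $cg\in\mathcal R$ has $Q$-coordinates regular at $0$. Hence $\pi g\in P(\mathbf b)+qL$, and $c\pi g=\pi cg$ has $P$-coordinates regular at $0$. By Theorem B(1), $\pi g=G(\mathbf b)$. ∎

### 6.2. Completion of the proof

Call a subspace *based* if it is spanned by members of $G$. Intersections of based subspaces are based. So are their images under the $T_j^{\pm1}$, by Theorem B(6).

The subalgebras $\widehat A_{\ge0}$ and $A_I[0]\widehat A_{<0}$ are based, because each is spanned by the $P(\mathbf b)$ with $\mathbf b$ in a downward closed set. Hence, for any word $\mathbf w$ in $\widetilde I$,
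$$\mathcal E(\mathbf w)=\widehat A_{\ge0}\cap T_{\mathbf w}\big(A_I[0]\widehat A_{<0}\big)$$
is a based subalgebra. We claim that
$$\mathcal E(\varnothing)=A_I[0],\qquad\mathcal E(j\mathbf w)=T_j(\mathcal E(\mathbf w))\,\mathbb K[x_{j,0}].\tag{13}$$
Define spaces $\mathcal E'(\mathbf w)$ by this recursion. Induction using (9) shows that $\mathcal E'(\mathbf w)\subset\widehat A_{\ge0}$ and
$$T_{\mathbf w}(A_I[0]\widehat A_{<0})=\mathcal E'(\mathbf w)\widehat A_{<0}.$$
Since $\widehat A=\widehat A_{\ge0}\otimes\widehat A_{<0}$, intersecting with $\widehat A_{\ge0}$ gives $\mathcal E=\mathcal E'$. The same argument inside $\widehat A_I$ shows that $\mathcal E(\mathbf i)=\mathcal B(\mathbf i)$.

Now let $\mathbf u$ and $\mathbf w$ be words in $J=\widetilde I\setminus\{p\}$. Put $Y_\varnothing=\mathbb K$ and $Y_{j\mathbf u}=Y_{\mathbf u}\,T_{\mathbf u}^{-1}(\mathbb K[x_{j,-1}])$. By (9), $Y_{\mathbf u}\subset\widehat A_{J,<0}$. By (13), $\mathcal E(\mathbf w)\subset\widehat A_{J,\ge0}$ and
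$$T_{\mathbf u}^{-1}\mathcal E(\mathbf u\,p\,\mathbf w)=T_p(\mathcal E(\mathbf w))\,\mathbb K[z]\,Y_{\mathbf u},\qquad T_{\mathbf u}^{-1}\mathcal E(\mathbf u\mathbf w)=\mathcal E(\mathbf w)\,Y_{\mathbf u}.$$
Therefore $T_{\mathbf u}\pi T_{\mathbf u}^{-1}$ is a surjection $\mathcal E(\mathbf u\,p\,\mathbf w)\to\mathcal E(\mathbf u\mathbf w)$ with properties (a)–(d).

Start with the word $\tilde{\mathbf i}=(i_1,p_1,\dots,i_r,p_r)$ and remove the $p_k$ one at a time. This gives a surjection
$$\Phi:\mathcal E(\tilde{\mathbf i})\to\mathcal B(\mathbf i)$$
with properties (a)–(d).

Next we show that $\mathcal E(\tilde{\mathbf i})\subset A[0]$. For $j\in I$, any two consecutive letters of the word $\tilde{\mathbf i}j$ are distinct and generate an infinite dihedral group. No braid move applies, so the word is reduced by Tits' solution of the word problem. By (13), $\mathcal E(\tilde{\mathbf i})$ is thus generated by elements $T_{\mathbf v}x_{j,0}$ with $\mathbf vj$ reduced. Induction on the length of $\mathbf v$, using (F3) and (F4), gives $T_{\mathbf v}x_{j,0}=(S_{\mathbf v}\langle j\rangle)[0]\in A[0]$.

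The members of $G$ in $A[0]$ are the elements $b[0]$, with $b$ in the dual canonical basis of type $\widetilde C$. By surjectivity and (d), every member of $G$ in $\mathcal B(\mathbf i)$ has the form $\Phi(b[0])$. By (b) it is $c$-invariant. Together with Theorem B(4), this proves part 1.

Finally, let $b[0],b'[0]\in\mathcal E(\tilde{\mathbf i})$, and write $bb'=\sum m_{b''}b''$ in the dual canonical basis, with all $m_{b''}\neq0$. Each $b''[0]$ lies in the based subalgebra $\mathcal E(\tilde{\mathbf i})$. By (a), there is an integer $s$ with
$$\Phi(b[0])\,\Phi(b'[0])=q^s\sum m_{b''}\,\Phi(b''[0]).$$
By (c) and (d), the $\Phi(b''[0])$ are distinct members of $G$. This proves part 2. Part 3 follows from (F1) applied to $\widetilde C$. ∎
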